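\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Colorings of bipartite graphs]{The minimum number of colorings\\ of a bipartite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ch(H,q)$ be the number of proper $q$-colorings of a graph $H$. Csikv\'ari and Lin proved that a bipartite graph with $n$ vertices and average degree $d$ satisfies
$$\ch(H,q)^{1/n}\geq q\left(\frac{q-1}{q}\right)^{d/2}.$$
For all integers $q,d\geq 3$ we replace the right hand side by an explicit constant $\Lambda_{q,d}$, which is strictly larger exactly when $d>q$. We show that $\Lambda_{q,d}$ is best possible, even for $d$-regular bipartite graphs of large girth, for every pair $(q,d)$ except possibly $(3,4)$. The bound gives a negative answer to a question of Csikv\'ari and Lin on random bipartite graphs. To prove that it is sharp we show that for $d>q$ and $(q,d)\neq(3,4)$ the dominant phases of the colorings of a random regular bipartite graph take only two values. For odd $q$ this was left open by Galanis, \v{S}tefankovi\v{c} and Vigoda.
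\end{abstract}

\maketitle

\section{Introduction}

For a graph $H$ with $v(H)$ vertices and $e(H)$ edges let $\ch(H,q)$ be the number of its proper colorings with $q$ colors, that is, the number of homomorphisms from $H$ to $K_q$. Csikv\'ari and Lin \cite{CL} deduced from a correlation inequality that every bipartite graph $H$ satisfies
\begin{equation}\label{eq:CL}
\ch(H,q)\geq q^{v(H)}\left(\frac{q-1}{q}\right)^{e(H)}.
\end{equation}
This is Sidorenko's conjecture \cite{S} for the target graph $K_q$. (For general target graphs a counterexample was announced recently \cite{OAI}.)

By a theorem of Bandyopadhyay and Gamarnik \cite{BG}, inequality \eqref{eq:CL} gives the correct exponential rate for $d$-regular graphs of large girth when $q\geq d+1$; see also \cite{Cs}. It cannot do so when $d$ is large. Indeed, put
$$q_1=\lfloor q/2\rfloor\qquad\text{and}\qquad q_2=\lceil q/2\rceil .$$
Using disjoint palettes on the two sides of $H$ we get
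\begin{equation}\label{eq:triv}
\ch(H,q)\geq (q_1q_2)^{v(H)/2},
\end{equation}
however many edges $H$ has. The aim of this paper is to find the correct rate for $d>q$.

Our first result extends both \eqref{eq:CL} and \eqref{eq:triv}. Call a random pair $(X,Y)$ of distinct colors a \emph{split pair} if the colors can be divided into two non-empty blocks so that the law of $(X,Y)$ is invariant under every permutation of the colors that preserves each block. We write $\HH$ for entropy and $I$ for mutual information.

\begin{Th}\label{entropy}
For every bipartite graph $H=(A,B,E)$ and every split pair $(X,Y)$ we have
$$\ln\ch(H,q)\geq |A|\,\HH(X)+|B|\,\HH(Y)-e(H)\,I(X;Y).$$
\end{Th}

A uniform pair of distinct colors gives \eqref{eq:CL}, and independent uniform colors from complementary blocks give \eqref{eq:triv}. A better choice leads to the number $\Lambda_{q,d}>0$ defined by
\begin{equation}\label{eq:Lambda}
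\Lambda_{q,d}^2=\sup_{t>0}\frac{q_1\bigl((q_1-1)t^{d-1}+q_2\bigr)^d+q_2\bigl(q_1t^{d-1}+q_2-1\bigr)^d}{(q_1t^d+q_2)^{d-1}}.
\end{equation}
Let $\mathcal{G}^b_d$ be the family of $d$-regular bipartite graphs. The following is our main result.

\begin{Th}\label{main}
Let $q,d\geq 3$ be integers. Every bipartite graph $H$ with $n$ vertices and at most $dn/2$ edges satisfies
$$\ch(H,q)\geq \Lambda_{q,d}^{\,n}.$$
Furthermore, if $(q,d)\neq (3,4)$, then
$$\inf_{H\in\mathcal{G}^b_d}\ch(H,q)^{1/v(H)}=\Lambda_{q,d},$$
and the infimum stays the same if we impose any lower bound on the girth of $H$.
\end{Th}

For instance, a $5$-regular bipartite graph on $n$ vertices has at least $(2.086\ldots)^n$ proper $4$-colorings, and this base is optimal. Inequalities \eqref{eq:CL} and \eqref{eq:triv} give the bases $1.948\ldots$ and $2$. For $(q,d)=(3,4)$ the lower bound holds, but we do not know whether it is sharp.

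For even $n$ let $G_n$ be the random bipartite graph with two parts of size $n/2$ and edge probability $2d/n$. Csikv\'ari and Lin \cite[Remark 2.1]{CL} asked whether the limit of $\frac1n\E\ln\ch(G_n,q)$ is always given by the better of the bounds \eqref{eq:CL} and \eqref{eq:triv}. The answer is negative.

\begin{Cor}\label{random}
For integers $d>q\geq 3$ we have
$$\frac{\E\ln \ch(G_n,q)}{n}\geq\ln\Lambda_{q,d}>\max\left(\ln q+\frac d2\ln\frac{q-1}{q},\ \frac12\ln(q_1q_2)\right).$$
For $3\leq d\leq q$ we have $\Lambda_{q,d}=q(1-1/q)^{d/2}$.
\end{Cor}

The sharpness in Theorem~\ref{main} is witnessed by random regular bipartite graphs. Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV} showed that their expected number of colorings is governed by the maximum of
\begin{equation}\label{eq:R}
R(x)=\frac{\sum_{j=1}^q\bigl(\sum_{i\neq j}x_i\bigr)^d}{\bigl(\sum_{i=1}^q x_i^{d/(d-1)}\bigr)^{d-1}},\qquad x\in[0,\infty)^q\setminus\{0\}.
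\end{equation}
The maximizers correspond to the \emph{dominant phases}. They determined these for even $q$. For odd $q$ they left open whether a maximizer has two or three different entries. Most of our work goes into this question.

\begin{Th}\label{phases}
Let $d>q\geq 3$ and $(q,d)\neq(3,4)$. Then every maximizer of $R$ has exactly two different entries. They are positive, and their multiplicities are $q_1$ and $q_2$.
\end{Th}

For even $q$ this is due to \cite[Theorem 1.6]{GSV}; our argument covers that case on the way.

\bigskip

\noindent\textbf{Notation.} Graphs are finite and simple, and logarithms are natural. Throughout, $k=d-1$ and $p=d/k$. Note that the fraction in \eqref{eq:Lambda} is the value of $R$ at the vector with $q_1$ entries $t^k$ and $q_2$ entries $1$.

\bigskip

\noindent\textbf{Plan of the paper.} Section 2 contains the proof of Theorem~\ref{entropy}, and derives Theorem~\ref{main} and Corollary~\ref{random} from Theorems~\ref{entropy} and \ref{phases}. In Section 3 we reduce Theorem~\ref{phases} to the exclusion of a single type of vector, which exists only for odd $q$. We exclude it for $q\geq5$ in Section 4 and for $q=3$ in Section 5. The last section is about the pair $(3,4)$.

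\section{Colorings}

We will apply \eqref{eq:CL} inside each of the two blocks of colors. What remains is a model with two spins, to which the following theorem applies.

\begin{Th}[Ruozzi \cite{R}]\label{Ruozzi}
Let $H=(A,B,E)$ be bipartite. Let $\phi:\{1,2\}\to(0,\infty)$, and let $w:\{1,2\}^2\to[0,\infty)$ be symmetric with $w(1,1)w(2,2)\leq w(1,2)^2$. Put
$$Z=\sum_{\tau:V(H)\to\{1,2\}}\ \prod_{a\in V(H)}\phi(\tau(a))\prod_{ab\in E}w(\tau(a),\tau(b)).$$
Then every random pair $(\bar X,\bar Y)$ with values in the support of $w$ satisfies
\begin{align*}
\ln Z\geq{}& |A|\bigl(\HH(\bar X)+\E\ln\phi(\bar X)\bigr)+|B|\bigl(\HH(\bar Y)+\E\ln\phi(\bar Y)\bigr)\\
&+e(H)\bigl(\E\ln w(\bar X,\bar Y)-I(\bar X;\bar Y)\bigr).
\end{align*}
\end{Th}

This is a special case of \cite[Corollary 4.2]{R}, by which the partition function of a binary model with log-supermodular factors is at least its Bethe approximation. The factors become log-supermodular when the two spins are exchanged on $B$, as in \cite[Section 4.2]{R}. The right hand side is the Bethe functional with the law of $(\bar X,\bar Y)$ on every edge.

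\begin{proof}[Proof of Theorem~\ref{entropy}]
Let $S_1,S_2$ be the blocks. Put $\phi(i)=|S_i|$, $w(i,i)=1-1/|S_i|$ and $w(1,2)=w(2,1)=1$. Classify the colorings by the block used at each vertex, and apply \eqref{eq:CL} to the two induced subgraphs. (For one color \eqref{eq:CL} is trivial, with $0^0=1$.) We get
$$\ch(H,q)=\sum_{\tau:V(H)\to\{1,2\}}\ch\bigl(H[\tau^{-1}(1)],|S_1|\bigr)\,\ch\bigl(H[\tau^{-1}(2)],|S_2|\bigr)\geq Z.$$
Let $\bar X,\bar Y$ be the indices of the blocks containing $X,Y$. Given $\bar X$, the color $X$ is uniform in its block, so $\HH(X)=\HH(\bar X)+\E\ln\phi(\bar X)$, and similarly for $Y$. Given $(\bar X,\bar Y)$, the pair $(X,Y)$ is uniform on a set of size $\phi(\bar X)\phi(\bar Y)w(\bar X,\bar Y)$. Hence
$$I(X;Y)=I(\bar X;\bar Y)-\E\ln w(\bar X,\bar Y),$$
and Theorem~\ref{Ruozzi} gives the claim.
\end{proof}

For a random pair $(X,Y)$ of distinct colors let
$$\Psi(X,Y)=\HH(X)+\HH(Y)-d\,I(X;Y)=\HH(Y)+d\,\HH(X|Y)-k\,\HH(X).$$
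The connection between $\Psi$ and $R$ comes from \cite{GSV}. We include the short proof.

\begin{Lemma}\label{dual}
We have $\max\Psi=\ln\max R$. If $x$ is a positive vector with at most two different entries, then some split pair satisfies $\Psi(X,Y)\geq\ln R(x)$.
\end{Lemma}

\begin{proof}
Recall that $\HH(U)+\E\ln a_U\leq\ln\sum_ia_i$, with equality if the law of $U$ is proportional to $(a_i)$. Write $s_j=\sum_{i\neq j}x_i$. Given $(X,Y)$, choose $x_i=\PP(X=i)^{1/p}$. Then
$$\Psi(X,Y)=\HH(Y)+d\bigl(\HH(X|Y)+\E\ln x_X\bigr)\leq\HH(Y)+\E\ln s_Y^d\leq\ln\sum_js_j^d=\ln R(x).$$
Conversely, given a positive $x$, let $\PP(X=i,Y=j)$ be proportional to $x_is_j^k$ for $i\neq j$. Then the two inequalities above are equalities, and so
$$\Psi(X,Y)=\ln\sum_js_j^d-k\bigl(\HH(X)+\E\ln x_X^p\bigr)\geq\ln R(x).$$
If $x$ has at most two different entries, then this is a split pair.
\end{proof}

\begin{Lemma}\label{strict}
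Let $q,d\geq3$. Then $\Lambda_{q,d}^2>q_1q_2$. If $d>q$, then also
$$\Lambda_{q,d}^2>R(1,\dots,1)=q^2(1-1/q)^d.$$
\end{Lemma}

\begin{proof}
As $t\to0$, the fraction in \eqref{eq:Lambda} tends to $q_1q_2+q_2^2(1-1/q_2)^d$. For the second claim let $f$ have $q_1$ entries $q_2$ and $q_2$ entries $-q_1$. Since $\sum f_i=0$, we have
$$\ln R(\mathbf 1+sf)=\ln R(\mathbf 1)+\frac{ds^2}{2q}\left(\frac{k}{(q-1)^2}-\frac1k\right)\sum_if_i^2+O(s^3).$$
The coefficient of $s^2$ is positive when $k>q-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{entropy} to $(X,Y)$ and to $(Y,X)$, and take the average:
\begin{equation}\label{eq:avg}
\ln\ch(H,q)\geq\frac n2\bigl(\HH(X)+\HH(Y)\bigr)-e(H)I(X;Y).
\end{equation}
If $e(H)\leq dn/2$, this is at least $\frac n2\Psi(X,Y)$. So the lower bound follows from Lemma~\ref{dual}.

For the sharpness take two sets of $N$ vertices, attach $d$ half-edges to each vertex, and match the half-edges of the two sides uniformly at random. Consider the colorings whose empirical distribution on the edges is the law $(P_{ij})$ of a given pair $(X,Y)$, with marginals $\mu$ and $\nu$. At most $e^{N(\HH(X)+\HH(Y))}$ maps from the vertices to the colors have these marginals. Each of them has edge distribution $(P_{ij})$ with probability
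$$\frac{\prod_i(dN\mu_i)!\prod_j(dN\nu_j)!}{(dN)!\prod_{i,j}(dNP_{ij})!}=N^{O(1)}e^{-dNI(X;Y)}.$$
There are $N^{O(1)}$ possible distributions, so the expected number of proper colorings is at most $N^{O(1)}(\max R)^N$. For any fixed $g$, the probability of getting a simple graph of girth at least $g$ is bounded away from $0$ as $N\to\infty$ (see \cite{W}). Hence the infimum of $\ch(H,q)^{1/v(H)}$ over such graphs is at most $(\max R)^{1/2}$.

It remains to see that $\max R=\Lambda_{q,d}^2$. For $d>q$ this is Theorem~\ref{phases}. For $3\leq d\leq q$ it is known that all maximizers of $\Psi$ have the same pair of marginals; see \cite[Theorem 1.6(1)]{GSV}, which builds on Brightwell and Winkler \cite{BW}. By the symmetry of the colors these marginals are uniform. As $\HH(X|Y)\leq\ln(q-1)$, we get $\max R\leq q^2(1-1/q)^d=R(\mathbf 1)\leq\Lambda_{q,d}^2\leq\max R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{random}]
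Take expectations in \eqref{eq:avg}, note that $\E e(G_n)=dn/2$, and use Lemmas~\ref{dual} and \ref{strict}. The statement for $d\leq q$ was obtained at the end of the previous proof.
\end{proof}

\begin{Rem}
The use of graph covers and of the Bethe approximation for lower bounds on homomorphism numbers goes back to Ruozzi \cite{R,R2}; see also \cite{Cs}, and \cite{CRS} for the connection with Sidorenko's inequality. The models treated in \cite{R,R2,Cs} include independent sets of bipartite graphs and the ferromagnetic Potts model. Proper colorings with $q\geq 3$ colors are not log-supermodular, and we do not claim that the full Bethe approximation is a lower bound for them on every bipartite graph. Theorem~\ref{phases} says that for regular graphs nothing is lost by using only split pairs.
\end{Rem}

\section{Dominant phases}

From now on $d>q\geq3$. The following ideas of this section are taken from \cite{GSV}: the fixed point equations, the bound of three on the number of different entries, the second order condition, and the relaxation of the multiplicities to real numbers. We prove everything in the form in which it is needed.

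A \emph{weighted vector} consists of entries $u_i\in[0,1]$ and real weights $m_i\geq0$ with $\sum m_i=q$ and $\sum m_iu_i=1$. For a weighted vector put
$$N=\sum m_i(1-u_i)^d,\qquad M=\sum m_iu_i^p,\qquad R=N/M^k.$$
If all weights are $1$, this agrees with \eqref{eq:R}. Since \eqref{eq:R} is invariant under scaling, we always scale its maximizers to have sum $1$. Clearly $M\leq1$, and $M^k\geq1/q$ by H\"older's inequality.

\begin{Lemma}\label{critical}
Suppose that $u$ is a local maximizer of $R$ for some fixed positive weights, and that either all weights are $1$ or $R(u)>q$. Then $0<u_i<1$, and there are $\alpha,\beta>0$ and $v_i\in(0,1)$ such that
\begin{equation}\label{eq:fix}
u_i=\alpha(1-v_i)^k,\qquad v_i=\beta(1-u_i)^k,\qquad \sum m_iv_i=1.
\end{equation}
\end{Lemma}

\begin{proof}
Let $N'=\sum m_i(1-u_i)^k$, $\lambda=N'/N$ and $G(s)=(1-s)^k/N+s^{1/k}/M$. Then
$$\frac{\partial\ln R}{\partial u_i}=-dm_iG(u_i)\qquad\text{and}\qquad\sum m_iu_iG(u_i)=\lambda.$$
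By local maximality $G(u_j)\leq G(u_i)$ whenever $u_j>0$ and $u_i<1$.

If some $u_i=0$, then $\lambda\leq G(0)$, that is, $N'\leq 1$. With unit weights this is false since $q\geq3$. If $R>q$, it is false since $N'\geq N=RM^k>1$. If some $u_j=1$, then with unit weights another entry would vanish. In the case $R>q$ we would get $1/M=G(1)\leq\lambda$. But H\"older's inequality gives $N'^d\leq qN^k$, and so $(\lambda M)^d\leq qM/R<1$.

Thus $0<u_i<1$ and $G(u_i)=\lambda$ for all $i$. This is \eqref{eq:fix} with $\beta=1/N'$ and $\alpha=(\lambda M)^k$.
\end{proof}

In the situation of Lemma~\ref{critical} we write
$$c_i=1-u_i,\qquad r_i=1-v_i,\qquad E_i=c_ir_i-k^2u_iv_i.$$
The entries $u_i$ are zeros of the function
$$F(s)=(s/\alpha)^{1/k}+\beta(1-s)^k-1,$$
and $F'(u_i)=E_i/(ku_ic_i)$. The sign of $F'(s)$ is that of $C-s^{1-1/k}(1-s)^{k-1}$ for a constant $C>0$, and the subtracted function is strictly unimodal. So $F$ has at most three zeros in $(0,1)$. If there are three different entries $u_1>u_2>u_3$, then
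\begin{equation}\label{eq:signs}
E_1>0,\qquad E_2<0,\qquad E_3>0,
\end{equation}
and $F$ is negative on $(0,u_3)\cup(u_2,u_1)$ and positive on $(u_3,u_2)\cup(u_1,1)$.

Next we let the weights vary. Put $W(s)=\beta(1-s)^d-ks(s/\alpha)^{1/k}+ds$. Then
$$W'=-d\cdot F\qquad\text{and}\qquad W(u_i)=u_i+v_i+(k-1)u_iv_i.$$
We have $\partial\ln R/\partial m_i=\lambda(W(u_i)-du_i)$ and $\partial\ln R/\partial u_i=-d\lambda m_i$. Since $\sum m_iu_i$ is constant, the derivative of $\ln R$ along any smooth path of weighted vectors through our point is
\begin{equation}\label{eq:move}
\lambda\sum_i W(u_i)\,\dot m_i .
\end{equation}

\begin{Lemma}\label{equal}
Suppose that in Lemma~\ref{critical} there are just two entries $u_1>u_2$, and that $W(u_1)=W(u_2)$. Then $m_1=m_2$.
\end{Lemma}

\begin{proof}
Let $y=c_2/c_1>1$ and $z=r_1/r_2>1$. By \eqref{eq:fix} we have $u_1=z^ku_2$ and $v_2=y^kv_1$, whence
$$u_2=\frac{y-1}{yz^k-1},\qquad v_1=\frac{z-1}{zy^k-1}.$$
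Therefore
\begin{align*}
\frac{W(u_1)-W(u_2)}{u_2v_1}&=(zy^k-1)\frac{z^k-1}{z-1}-(yz^k-1)\frac{y^k-1}{y-1}+(k-1)(z^k-y^k)\\
&=\sum_{j=1}^{k-1}\Bigl((y^k-1)(z^j-1)-(z^k-1)(y^j-1)\Bigr).
\end{align*}
For $j<k$ the function $(s^k-1)/(s^j-1)$ is strictly increasing on $(1,\infty)$, so every term has the sign of $y-z$. Thus $y=z$, and so $v_1=u_2$ and $v_2=u_1$. Now $0=\sum m_i(u_i-v_i)=(m_1-m_2)(u_1-u_2)$.
\end{proof}

\begin{Lemma}\label{second}
Let $u$ be a maximizer of \eqref{eq:R}, and let $v$ be given by \eqref{eq:fix}. Let $\PP(X=i,Y=j)=u_iv_j/Z$ for $i\neq j$, where $Z=1-\sum u_iv_i$.
\begin{itemize}
\item[(a)] The vector $v$ is also a maximizer.
\item[(b)] For non-constant functions $f,g$, the correlation coefficient of $f(X)$ and $g(Y)$ has absolute value at most $1/k$.
\item[(c)] We have $k^2u_iv_i\leq1$ for all $i$.
\item[(d)] If $u$ has three different entries, then the middle one occurs only once.
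\end{itemize}
\end{Lemma}

\begin{proof}
By H\"older's inequality $R(x)^{1/d}$ is the maximum over $y$ of the symmetric expression
$$\frac{\sum_{i\neq j}x_iy_j}{\|x\|_p\|y\|_p},$$
and for $x=u$ the maximum is attained at $y=v$. This gives (a). Let $\E f(X)=\E g(Y)=0$, and substitute $x_i=u_i(1+sf(i))$ and $y_j=v_j(1+sg(j))$. By \eqref{eq:fix} the laws of $X$ and $Y$ are proportional to $(u_i^p)$ and $(v_j^p)$. So the expression is multiplied by
$$1+s^2\left(\E f(X)g(Y)-\frac{\E f(X)^2+\E g(Y)^2}{2k}\right)+O(s^3),$$
and (b) follows.

Let $\mu=\PP(X=i)=u_ir_i/Z$ and $\nu=\PP(Y=i)=v_ic_i/Z$. From $Z\leq1-u_iv_i$ we get $\mu/(1-\mu)\geq u_ir_i/c_i$ and $\nu/(1-\nu)\geq v_ic_i/r_i$. For $f=g=1_{\{i\}}$ the squared correlation is $\mu\nu/((1-\mu)(1-\nu))\geq u_iv_i$, which proves (c). Finally, if $u_i=u_j$ with $i\neq j$, then for $f=g=1_{\{i\}}-1_{\{j\}}$ the squared correlation is $u_iv_i/(c_ir_i)$. So $E_i\geq0$, and (d) follows from \eqref{eq:signs}.
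\end{proof}

\begin{Lemma}\label{reduction}
A maximizer of \eqref{eq:R} either has two different entries with multiplicities $q_1,q_2$, or $q=2m+1$ and it has three different entries $u_1>u_2>u_3$ with multiplicities $m,1,m$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{strict} a maximizer is not constant. This settles $q=3$, so let $q\geq4$. Let $\mathcal K$ be the compact set of weighted vectors with three entries such that $m_3\geq q_2$ and $u_2$ lies weakly between $u_1$ and $u_3$. By Lemma~\ref{strict} the maximum of $R$ on $\mathcal K$ is at least $\Lambda_{q,d}^2>q_1q_2\geq q$, and it is not attained at a constant vector.

Take a maximizer on $\mathcal K$, delete the entries of weight $0$, and merge equal entries. The largest or the smallest entry has weight at least $q_2$; call it heavy. Small changes of the entries do not lead out of $\mathcal K$, so Lemma~\ref{critical} applies.

Suppose that three entries remain. Since $W'=-d\cdot F$, the function $W$ is strictly smaller at the middle entry than at the other two. By \eqref{eq:move}, moving some weight from the middle entry to the heavy one, and rescaling the entries, increases $R$. This is impossible, so two entries remain. If the heavy one had weight more than $q_2$, then weight could be moved in both directions. Then \eqref{eq:move} and Lemma~\ref{equal} would make the two weights equal, a contradiction.

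So every maximizer on $\mathcal K$ has two different entries, with weights $q_1$ and $q_2$. In particular, the maximum on $\mathcal K$ is at most the maximum of \eqref{eq:R}. Hence a maximizer of \eqref{eq:R} that can be represented in $\mathcal K$ has the first form in the lemma. Any other maximizer has three different entries. By Lemma~\ref{second}(d) their multiplicities are $m_1,1,m_3$, and $m_1,m_3\leq q_2-1$. This forces $m_1=m_3=(q-1)/2$.
\end{proof}

The entries of a maximizer are positive by Lemma~\ref{critical}. So to prove Theorem~\ref{phases} we only have to rule out the second alternative of Lemma~\ref{reduction}.

\section{An odd number of colors}

In this section $q=2m+1$ with $m\geq2$, so $k\geq5$. We assume that a maximizer has entries $u_1>u_2>u_3$ with multiplicities $(m_1,m_2,m_3)=(m,1,m)$, and look for a contradiction. We have $v_1<v_2<v_3$, and the normalizations give
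$$u_1<1/2\qquad\text{and}\qquad v_2<1/3.$$
By Lemma~\ref{second}(a) we may assume that $\alpha\geq\beta$. First we locate the middle point.

\begin{Lemma}\label{middle}
If $\alpha=\beta$, then $v_i=u_{4-i}$ for $i=1,2,3$. If $\alpha>\beta$, then $u_2<v_2$. In both cases
\begin{equation}\label{eq:loc}
(c_2r_2)^{-k/(k-1)}\leq1+\frac5k+\frac1{k^2}.
\end{equation}
\end{Lemma}

\begin{proof}
The $v_i$ are the three zeros of the function $\tilde F$ obtained from $F$ by exchanging $\alpha$ and $\beta$. This gives the first claim. Let $\alpha>\beta$. Then $\tilde F>F$, so $F(v_3)<0<\tilde F(u_3)$, whence $v_3<u_1$ and $v_1<u_3$. By \eqref{eq:fix} both $u_1/v_3$ and $u_3/v_1$ then exceed $\alpha/\beta$. Therefore
\begin{equation}\label{eq:secant}
\frac{c_2}{r_2}=\frac{u_1+u_3}{v_1+v_3}>\frac{\alpha}{\beta}=\frac{u_2c_2^k}{v_2r_2^k}.
\end{equation}
In particular, $u_2<v_2$.

In both cases $u_2\leq\min(v_2,1/(k^2v_2))\leq1/k$ by Lemma~\ref{second}(c). The function $(1-s)(1-1/(k^2s))$ decreases for $s\geq1/k$. So for every $s\geq\max(v_2,1/k)$ we have
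\begin{equation}\label{eq:cr}
c_2r_2\geq(1-s)\left(1-\frac1{k^2s}\right).
\end{equation}
For $k=5,6,7$ take $s=1/3$. The left hand side of \eqref{eq:loc} is then at most $1.95$, $1.81$ and $1.73$, respectively, which is enough.

Let $k\geq8$. We claim that $V=kv_2/r_2$ is less than $3$. If $\alpha=\beta$, this follows from $v_2\leq1/k$. Otherwise $u_2c_2^{k-1}<v_2r_2^{k-1}$ by \eqref{eq:secant}, and $ku_2/c_2>1/V$ because $E_2<0$. Since $s(1-s)^{k-1}$ increases on $(0,1/k]$, we get
$$\frac1V\left(1+\frac1{kV}\right)^{-k}<V\left(1+\frac Vk\right)^{-k}.$$
Hence $V^{-2}(1+V/8)^8<e^{1/V}$. For $V\geq3$ the left hand side is increasing, so it exceeds $1.41>e^{1/3}$. This proves the claim. Now \eqref{eq:cr} with $s=3/(k+3)$ gives
$$\frac1{c_2r_2}\leq\left(1+\frac3k\right)\left(1+\frac1{2k}\right)\leq1+\frac{3.7}k.$$
Finally, $(1+3.7/k)^{k/(k-1)}\leq(1+3.7/k)(1+3.7/(7k))<1+5/k$.
\end{proof}

Write $c=1-u$ and $r=1-v$. The three points $(u_i,v_i)$ lie on the curve
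$$\Gamma=\{(u,v)\in(0,1)^2:\ uv=\alpha\beta(cr)^k\}.$$
This is the graph of a smooth decreasing function, and it is symmetric in $u$ and $v$. We use $\xi=u-v\in(-1,1)$ as a coordinate on $\Gamma$, and put $\xi_i=u_i-v_i$. The function
$$\sigma(\xi)=\ln\frac{uc^k}{vr^k}$$
is odd, and $\sigma(\xi_i)=\ln(\alpha/\beta)$ for $i=1,2,3$. Let $\ell=-\ln(cr)$. The vector $(1/v+k/r,\,-1/u-k/c)$ is tangent to $\Gamma$, and differentiating along it we find
\begin{equation}\label{eq:sigma}
\sigma'(\xi)=\frac{2(cr-k^2uv)}{D},\qquad \frac{\mathrm d\ell}{\mathrm d\xi}=\frac{\xi}{D},\qquad\text{where } D=(u+v)cr+kuv(c+r).
\end{equation}
The next lemma will allow us to compare $\sigma$ with a polynomial of degree five.

\begin{Lemma}\label{quintic}
The function $\sigma''(\xi)/\xi^3$ has negative derivative at every point of $(0,\xi_1]$ at which it is positive.
\end{Lemma}

\begin{proof}
Put
$$w=cr,\qquad t=\frac uc+\frac vr,\qquad x=\frac{uv}{cr},\qquad y=kx,\qquad z=k^2x,$$
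and $J=(1+y)t+2(k+1)x$. Then
$$1/w=1+t+x,\qquad x=\alpha\beta w^{k-1},\qquad \xi^2=w^2(t^2-4x),\qquad D=w^2J.$$
By \eqref{eq:sigma}, $\ell$ is an increasing coordinate on the half $\xi>0$ of $\Gamma$. Let a dot denote differentiation with respect to $\ell$. We have
$$\dot w=-w,\qquad\dot x=-(k-1)x,\qquad\dot t=1+t+y,\qquad\dot\xi=w^2J/\xi,$$
and consequently
$$(wJ)^{\boldsymbol\cdot}=w\bigl((1-y)^2-(k-1)y(t+2)\bigr).$$
Differentiating $\sigma'=2(1-z)/(wJ)$ we obtain
$$\frac{\sigma''(\xi)}{\xi^3}=\frac{2Q}{(wJ)^3\xi^2},\qquad\text{where } Q=(k-1)y\bigl(2+(k+1)t+2y\bigr)-(1-z)(1-y)^2.$$
One more differentiation gives
\begin{equation}\label{eq:Qdot}
\dot Q=-(k-2)Q-(1-z)(1-y)\bigl(k-2+(2k-1)y\bigr).
\end{equation}
Let $T=kt$ and $P=kJ=T+zt+2z+2y$. Then
$$(k-1)y(t+2)-(1-y)^2=(k-1)yt+2z-1-y^2\leq P-T-1.$$
So at a point with $Q>0$ the derivative of $\ln(\sigma''/\xi^3)$ with respect to $\ell$ is at most
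\begin{equation}\label{eq:logder}
\frac{\dot Q}{Q}+k\Theta,\qquad\text{where }\Theta=\frac{3(P-T-1)}{P}-\frac{2P}{T^2-4z}.
\end{equation}
We show that this is negative.

\medskip
\emph{Case 1: $z\leq1$.} By \eqref{eq:Qdot} we have $\dot Q/Q\leq-(k-2)\leq-0.6k$. Since $v<u\leq u_1<1/2$, we have $u/c<1$ and $v/r\leq\sqrt x\leq1/5$. Thus $t\leq1.2$ and $T\leq P\leq T+3.6$. Hence
$$\Theta\leq\frac{7.8}{T+3.6}-\frac2T<0.6.$$
The last inequality is equivalent to $0.6T^2-3.64T+7.2>0$, and this quadratic has negative discriminant.

\medskip
\emph{Case 2: $z>1$.} By Lemma~\ref{second}(c) we have $k^2\alpha\beta\leq(c_2r_2)^{-k}$. Therefore
$$1+\frac Tk+\frac1{k^2}<\frac1w=\left(\frac{k^2\alpha\beta}{z}\right)^{1/(k-1)}<(c_2r_2)^{-k/(k-1)},$$
and \eqref{eq:loc} gives $T<5$. Also $T>2\sqrt z>2$. The function $(T+1)/(T^2-4)$ decreases for $T>2$, so the inequality of arithmetic and geometric means gives
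$$\Theta\leq3-\frac{3(T+1)}P-\frac{2P}{T^2-4}\leq3-2\sqrt{\frac{6(T+1)}{T^2-4}}\leq3-2\sqrt{\frac{12}7}<0.4.$$
For every real $y$ we have
$$(1-y)\bigl(k-2+(2k-1)y\bigr)\leq\frac{9(k-1)^2}{4(2k-1)}\leq\frac98(k-1).$$
Moreover, $Q\geq(k-1)y(2+T)\geq2(k-1)z(1+\sqrt z)/k$. So by \eqref{eq:Qdot},
$$\frac{\dot Q}Q\leq-(k-2)+\frac{9k}{16}\cdot\frac{\sqrt z-1}{z}\leq-(k-2)+\frac{9k}{64}.$$
Hence \eqref{eq:logder} is less than $2-0.45k<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{phases} for odd $q\geq5$]
We will use functions of the form
$$\omega(\xi)=\sigma(\xi)-C\xi^5+L\xi\qquad\text{with }C>0.$$
By Lemma~\ref{quintic}, $\omega''$ has at most one zero in $(0,\xi_1]$, and it is negative after that zero. So Rolle's theorem gives the following.
\begin{itemize}
\item[$(*)$] If $\omega'$ vanishes at two points $0\leq\zeta_1<\zeta_2<\xi_1$, then $\omega'<0$ on $(\zeta_2,\xi_1]$.
\end{itemize}
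Put $a=-\xi_2$ and $b=-\xi_3$. By Lemma~\ref{middle} we have $0\leq a<b$. From $\sum m_i\xi_i=0$ we get
\begin{equation}\label{eq:balance}
\xi_1=b+a/m\leq b+a/2.
\end{equation}

First let $\alpha>\beta$. Then $a>0$, and with $\sigma_0=\ln(\alpha/\beta)>0$ we have $\sigma(a)=\sigma(b)=-\sigma_0$ and $\sigma(\xi_1)=\sigma_0$. Choose
$$C=\frac{\sigma_0}{ab(a+b)(a^2+b^2)},\qquad L=Cb^4+\frac{\sigma_0}b.$$
Then $\omega(0)=\omega(a)=\omega(b)=0$. By Rolle's theorem and $(*)$ we get $\omega(\xi_1)<0$. This says that $\sigma_0(1/\xi_1+1/b)<C(\xi_1^4-b^4)$, or equivalently
$$a(b^3+ab^2+a^2b+a^3)<\xi_1(\xi_1-b)(\xi_1^2+b^2).$$
But by \eqref{eq:balance} the right hand side is at most $a(b^3+ab^2+\frac38a^2b+\frac1{16}a^3)$, a contradiction.

Now let $\alpha=\beta$. Then $v_i=u_{4-i}$, $a=0$, $\xi_1=b$ and $\sigma(b)=0$. By \eqref{eq:signs} and \eqref{eq:sigma} we have $\sigma'(0)<0<\sigma'(b)$. Choose $L=-\sigma'(0)$ and $C=L/b^4$. Then $\omega(0)=\omega'(0)=\omega(b)=0$, so $(*)$ gives $\omega'(b)<0$, that is, $\sigma'(b)<4L$. Since $m\geq2$, it follows that
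\begin{equation}\label{eq:pos}
\sum_{i=1}^3\frac{m_i}{\sigma'(\xi_i)}=\frac{2m}{\sigma'(b)}-\frac1L>0.
\end{equation}
We use this to violate Lemma~\ref{second}(b). Let $\kappa_i=kv_i/r_i$ and $z_i=\kappa_i\kappa_{4-i}=k^2u_iv_i/(c_ir_i)$. By \eqref{eq:signs} we have $z_1=z_3<1<z_2$. For $1\leq\theta<\sqrt{z_2}$ put
$$f_i=\frac{\theta+\kappa_i}{\theta^2-z_i},\qquad h(\theta)=\sum_{i=1}^3m_iu_if_i.$$
Note that $\kappa_if_{4-i}=\theta f_i-1$. We have $h(1)=\sum m_i(u_ic_ir_i+ku_iv_ic_i)/E_i$. Averaging the terms $i$ and $4-i$ and using \eqref{eq:sigma}, we see that $h(1)$ is the sum in \eqref{eq:pos}. On the other hand, $h(\theta)\to-\infty$ as $\theta\to\sqrt{z_2}$. So we can fix a $\theta>1$ with $h(\theta)=0$.

Let the functions $f$ and $g$ take the values $f_i$ and $f_{4-i}$ on the colors with entry $u_i$. They are not constant, as $f_2<0<f_1$, and $f(X)$ and $g(Y)$ have the same law. Also $\sum m_iv_if_{4-i}=h(\theta)=0$. Hence for a color $j$ with entry $u_i$ we have
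$$\E\bigl(g(Y)\,\big|\,X=j\bigr)=-\frac{v_if_{4-i}}{r_i}=-\frac{\theta f(j)-1}{k}.$$
The correlation coefficient of $f(X)$ and $g(Y)$ is therefore $-\theta/k$. This contradicts Lemma~\ref{second}(b).
\end{proof}

\section{Three colors}

The argument of Section 4 needs $m\geq2$. For three colors we use direct estimates.

\begin{proof}[Proof of Theorem~\ref{phases} for $q=3$]
Here $k\geq4$. Suppose that a maximizer has entries $u_1>u_2>u_3$. By Lemma~\ref{second}(a) we may assume that $u_2\leq v_2$, and then $u_2\leq1/k$ by Lemma~\ref{second}(c). Define $\eta>0$ and $t<1/2$ by
$$(v_1,v_2,v_3)=\frac{(\eta,\ t,\ 1-t)}{1+\eta}.$$
Put $h=\frac12-t$ and $b=\frac12+\eta$, and let
$$s_2=r_2/r_1=b+h,\qquad s_3=r_3/r_1=b-h,\qquad S=s_2^k+s_3^k.$$
Note that $s_3<s_2<1$. By \eqref{eq:fix} we have $u=(1,s_2^k,s_3^k)/(1+S)$.

We first show that $\eta$ is small. From $(1-t)/t=(c_3/c_2)^k\leq(1-1/k)^{-k}\leq256/81$ we get $t>0.24$. By convexity,
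\begin{equation}\label{eq:boot}
S\leq(0.76+\eta)^4+(0.24+\eta)^4,\qquad \eta=\frac{c_1^k}{c_2^k+c_3^k}\leq\frac12\left(\frac{2c_1}{c_2+c_3}\right)^k\leq\frac12\left(\frac{2S}{2+S}\right)^4.
\end{equation}
Since $S/(1+S)=u_2+u_3<1/2$, we have $S<1$. Using the two bounds in \eqref{eq:boot} alternately we find
$$\eta<0.1,\quad S<0.561,\quad\eta<0.02,\quad S<0.375,\quad\eta<0.005,\quad S<0.35.$$
Next, the inequality $\tanh(k\vartheta)\leq k\tanh\vartheta$ for $\vartheta\geq 0$ gives
\begin{equation}\label{eq:pair}
2h=\frac{c_3^k-c_2^k}{c_3^k+c_2^k}\leq k\,\frac{c_3-c_2}{c_3+c_2}=k\,\frac{u_2-u_3}{2-c_1}=k\,\frac{s_2^k-s_3^k}{2+S}.
\end{equation}
In other words,
$$\Delta:=k\,\frac{(b+h)^k-(b-h)^k}{2h}-2-S\geq0.$$
The fraction in $\Delta$ is a polynomial in $b$ and $h$ with non-negative coefficients. We reach a contradiction in each of four cases.

\medskip
\emph{Case 1: $k\geq5$ and $t\leq0.3$.} Since $c_1=S/(1+S)<0.26$, inequality \eqref{eq:pair} gives $ku_2>1.74(1-2t)$. Also $v_2>0.99t$, and $t(1-2t)\geq0.12$ on $[0.24,0.3]$. So
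$$k^2u_2v_2>5\cdot1.74\cdot0.99\cdot0.12>1,$$
contrary to Lemma~\ref{second}(c).

\medskip
\emph{Case 2: $k\geq5$ and $t\geq0.3$.} Now $h\leq0.2$ and $0.5<b<0.505$. For $k\geq6$ we have $\Delta\leq k\cdot0.705^k/0.4-2<0$. For $k=5$ we have
$$\Delta\leq25b^4-2-2b^5+(50b^2-20b^3)h^2\leq1.626-2.0625+10.26\cdot0.04<0.$$

\medskip
\emph{Case 3: $k=4$ and $t\geq0.36$.} Now $h\leq0.14$ and $S\leq0.645^4+0.365^4<0.2$. So \eqref{eq:boot} gives $b<0.501$. Then
$$\Delta/2\leq8b^3-1-b^4+(8b-6b^2)h^2\leq1.007-1.0625+2.51\cdot0.0196<0.$$

\medskip
\emph{Case 4: $k=4$ and $0.24<t\leq0.36$.} We show that $R(v)<17/8=R(0,1,1)$, which contradicts Lemma~\ref{second}(a). Let
$$A=1+t^5+(1-t)^5,\qquad B=t^{5/4}+(1-t)^{5/4}.$$
In our range $A>1.11$ and $B<0.88$. Hence
$$R(v)=\frac{1+s_2^5+s_3^5}{(B+\eta^{5/4})^4}\leq\frac{A+5\eta S}{B^4(1+4\eta^{5/4}/B)}\leq\frac A{B^4}\cdot\frac{1+1.58\eta}{1+4.5\eta^{5/4}}\leq1.002\,\frac A{B^4}.$$
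In the last step we used that the maximum of $1.58\eta-4.5\eta^{5/4}$ over $\eta\geq0$ is $4^4\cdot1.58^5/(5^5\cdot4.5^4)<0.002$. Let $w=(1-2t)^2\in[0.0784,0.2704]$. Then $16A=17+10w+5w^2$. The binomial series
$$B=2^{-1/4}\left(1+\frac5{32}w+\frac{35}{2048}w^2+\cdots\right)$$
has positive coefficients, so $16B^4\geq8+5w+1.7w^2$. It is therefore enough to check that
$$1.002\cdot8\,(17+10w+5w^2)<17\,(8+5w+1.7w^2),$$
that is, $11.18w^2-4.84w+0.272<0$. This convex function is negative at $w=0.0784$ and at $w=0.2704$, and hence on the whole interval.
\end{proof}

This completes the proof of Theorem~\ref{phases}, and with it the proof of Theorem~\ref{main}.

\section{Concluding remarks}

The one case that we have not settled is that of $3$-colorings of $4$-regular bipartite graphs. There is a reason why the method stops there. For $(q,d)=(3,4)$ a numerical evaluation of \eqref{eq:Lambda} gives $\Lambda_{3,4}^2\approx2.2529$, whereas
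$$R(13^3,10^3,4^3)=2.2548\ldots.$$
So numerically the conclusion of Theorem~\ref{phases} fails for this pair. Our proofs still give
$$\Lambda_{3,4}\leq\inf_{H\in\mathcal G^b_4}\ch(H,3)^{1/v(H)}\leq(\max R)^{1/2}.$$
The left hand side is about $1.5010$, and the right hand side appears to be about $1.5018$. It would be interesting to know whether the upper bound is the truth. This would follow if the inequality of Theorem~\ref{entropy} held on regular bipartite graphs for all random pairs of distinct colors, and not only for split pairs.

\end{document}
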